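\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Ssurv}{\mathcal S}
\newcommand{\C}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\title{A universal cutoff law for branching random walks:\\ slow rays, selection and persistent occupation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove the Brunet--Derrida cutoff principle for every branching random walk that has an exponential moment, outside the degenerate percolation case. No variance, centering, regular variation or sibling moment is assumed. One function $\lambda$, a decay rate of the tilted walk in an interval, determines to first order the consistent maximal displacement, the slowest infinite ray, the critical and near-critical survival probabilities, and the speed under selection of $N$ particles. We compute $\lambda$ up to constants for every law, and sharply when the tilted walk has a finite nonzero drift and the $L\log L$ condition holds. With a polynomial tail, the speed correction then has order $\log\log N/\log N$ instead of $(\log N)^{-2}$. At nonzero drift with polynomial or stretched exponential tails, we also find the exact largest local time that one ray can maintain at all large levels. These results answer Open Questions 1(i) and 2 of A\"id\'ekon, Hu and Shi, with closed-form constants whenever the tail exponent exists.
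\end{abstract}

\section{Introduction}

In a branching random walk, each vertex of a family tree is placed at a random displacement from its parent. Suppose that the linear speed of the lowest particle has been removed. Positions nevertheless tend to $+\infty$ along every infinite \emph{ray} of the tree. We ask how slowly this can happen.

The question has several standard forms. One can minimize the height reached by a path of length $n$, or the growth of one infinite ray. One can ask for the probability of staying below a line of small slope. One can keep only the $N$ lowest particles in each generation and measure the resulting speed. Finally, one can ask how often a single ray can visit \emph{every} large level.

The known sharp answers start from a scaling limit of the \emph{tilted walk}, the ordinary random walk that describes first moments in the tree. They apply when this walk is attracted, without centering, to Brownian motion or to a stable process. Many reproduction laws lie outside this class. The tilted walk may have a drift, its tails may be irregular, or children may arrive in very large families. We show that no scaling limit is needed.

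\subsection{Two calculations behind the results}

Both calculations are heuristic. Normalize so that $W=\sum_i e^{-Y_i}$ has mean one, where the $Y_i$ are the displacements of one family. A path behavior of tilted probability $e^{-b}$ then has about $e^{x-b}$ representatives at height $x$. It can be observed only above the \emph{cutoff} $b$. The family of a parent at $x$ carries weight $e^{-x}W$, so we should also require $x-\log W\ge b$. Let $e^{-\lambda(h)}$ be the probability per step of obeying these constraints in an interval of width $h$. Below a barrier $(a_k)$, the cutoff should then evolve by
\[
 b_{k+1}=b_k+\lambda(a_k-b_k),
\]
and the population should disappear when the cutoff meets the barrier. Theorem~\ref{thm:barrier} proves this for every law and every nondecreasing barrier.

Next suppose that the tilted walk has drift $\mu>0$ and that a step is below $-y$ with probability about $y^{-\alpha}$. The walk crosses an interval of width $h$ in time $h/\mu$. It can return by one jump, at any of order $h$ times, with total probability $h^{1-\alpha}$. This suggests
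\[
 \lambda(h)\sim\mu(\alpha-1)\frac{\log h}{h}.
\]
Before the cutoff reaches level $k$, a ray can afford about $k/((\alpha-1)\log k)$ such returns. Each crossing supplies $1/\mu$ visits to that level. This is the count that appears in Theorem~\ref{thm:occupation}.

\subsection{Relation to earlier results and contributions}

Brunet and Derrida \cite{BD} predicted that a finite population acts on a front as a cutoff. For a centered tilted walk with finite variance, and under further integrability conditions, the first-order theory is complete. The speed under selection is due to B\'erard and Gou\'er\'e \cite{BG}, and near-critical survival to Gantert, Hu and Shi \cite{GHS}. The consistent maximal displacement was found by Fang and Zeitouni \cite{FZ} and by Faraud, Hu and Shi \cite{FHS}. Jaffuel \cite{Jaffuel} found the slowest ray. Critical survival is due to A\"id\'ekon and Jaffuel \cite{AJ}, following Kesten \cite{Kesten}. Mallein \cite{MalleinCMD} identified the sibling condition under which the consistent maximal displacement has its classical constant. Stable tilted walks are treated in \cite{MalleinStable,LZ}. Theorems~\ref{thm:main} and~\ref{thm:ray} remove the domain-of-attraction and sibling hypotheses from all of these problems.

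Less is known at nonzero drift. Barral, Hu and Madaule \cite{BHM} studied the minimum. For polynomial tails, A\"id\'ekon, Hu and Shi (AHS) \cite[Theorem 1.2]{AHS} showed that the slowest ray has order $\sqrt{n\log n}$. Their Open Question~2 asks for the constant. Their Open Question~1(i) asks whether one ray can have local time of order $k/\log k$ at every large level $k$, and with what constant. Chen and Hou \cite{CH} found the order of the slowest ray for stretched exponential tails of exponent below $1/2$, leaving its constant unidentified. We compute these three constants, the last one for every exponent in $(0,1)$. Persistent occupation in the centered skip-free case was established by Skiredj and Berrada \cite{SB}, whose paper is the starting point of this one.

Several ideas are borrowed. For $\lambda$ a pure power, the cutoff recursion appears as a differential equation in \cite{Jaffuel,MalleinStable}. Truncation of sibling weights is used in \cite{MalleinCMD,MalleinStable}; here it is part of the definition of $\lambda$ and can change the answer. Lemma~\ref{lem:realize} is a weighted second-moment argument in the tradition of Lyons \cite{Lyons}. The comparison of selection with killing follows \cite{BG} and Pemantle \cite{Pemantle}. Proposition~\ref{prop:order} is modelled on the small-deviation formula of Aurzada and Dereich \cite{AD}. Large drops drive the construction in \cite{AHS}, and summing overlapping forward profiles is the method of \cite{SB}.

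\section{Model and main results}

Each vertex independently receives a finite or countable list $(Y_i)$ of real displacements, with $\nu$ entries. We write $V(u)$ for the position of $u$, $|u|$ for its generation, and $u_k$ for its ancestor in generation $k$. Under $\PP_x$ the root is at $x$, and $\PP=\PP_0$. The survival event is $\Ssurv$, and $\xi$ always denotes an infinite ray. Put $m(s)=\E\sum_ie^{-sY_i}\in(0,\infty]$. Our only standing hypothesis is
\begin{equation}\label{H}
 \E\nu\in(1,\infty],\qquad m(1)=1,\qquad m(s)\ge1\quad(s>0).
\end{equation}

This is a normalization. Take any supercritical law with $m(s)<\infty$ for some $s>0$. Its minimum has speed $v=-\inf_{s>0}s^{-1}\log m(s)$; see \cite{Shi}. If the infimum is attained at $t$, the displacements $t(Y_i-v)$ satisfy \eqref{H}. The infimum is attained except in the percolation case, where the displacements have a finite essential infimum $y_0$ and $\E\#\{i:Y_i=y_0\}\ge1$.

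Let $W=\sum_ie^{-Y_i}$. Since $W<\infty$, a vertex has finitely many children below any level. Define the law $Q$ of a \emph{step} $(X,\zeta)$ by
\[
 \E_QF(X,\zeta)=\E\sum_ie^{-Y_i}F(Y_i,\log^+W).
\]
Then $-X\le\zeta$, so $D:=\zeta+X^+\ge|X|$. Under $Q_x$ the steps $(X_k,\zeta_k)$ are iid and $S_k=x+X_1+\dots+X_k$. For $h\ge0$ set
\begin{gather*}
 \C_n(h)=\{\zeta_{k+1}\le S_k\text{ for }0\le k<n,\ \ S_k\le h\text{ for }0\le k\le n\},\\
 p_n(h)=\sup_xQ_x(\C_n(h)),\qquad \lambda(h)=-\lim_{n\to\infty}\tfrac1n\log p_n(h).
\end{gather*}
On $\C_n(h)$ with $n\ge1$, all positions lie in $[0,h]$. By submultiplicativity the limit exists and
\begin{equation}\label{fekete}
 p_n(h)\ge e^{-n\lambda(h)}\qquad(n\ge1).
\end{equation}
We call $\lambda$ the \emph{cutoff rate}. It is nonincreasing, and may be infinite for small $h$. By Proposition~\ref{prop:order} it is positive and tends to zero. Finally put
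\[
 \Phi(h)=\int_0^{h^+}\frac{dx}{\lambda(x)},\qquad G_0=0,\qquad G_n=\Phi^{-1}(n)\quad(n\ge1).
\]

\subsection{Laws valid for every reproduction}

Define
\[
 L_n=\min_{|u|=n}\max_{k\le n}V(u_k),\qquad
 \rho(\eps)=\PP\{\exists\xi:\ V(\xi_k)\le\eps k\text{ for all }k\}.
\]
The system with selection starts with $N$ particles at zero and keeps the $N$ lowest children in each generation. Its lowest and highest positions are $x_n^-$ and $x_n^+$.

\begin{theorem}[The cutoff principle]\label{thm:main}
Assume \eqref{H} and fix $\delta\in(0,1)$.
\begin{enumerate}
\item Almost surely on $\Ssurv$, $L_n\sim G_n$. Moreover $-\log\PP(L_n\le0)\sim G_n$.
\item For all large $h$,
\[
 \rho\bigl((1-\delta)\lambda(h)\bigr)\le e^{-(1-\delta)h},\qquad
 \rho\bigl((1+\delta)\lambda(h)\bigr)\ge e^{-(1+\delta)h}.
\]
\item Suppose that $\nu\ge1$ and $\E(\min_iY_i)^+<\infty$. For all large $N$, almost surely,
\[
 (1-\delta)\lambda\bigl((1+\delta)\log N\bigr)\le\liminf_n\frac{x_n^-}n
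 \le\limsup_n\frac{x_n^+}n\le(1+\delta)\lambda\bigl((1-\delta)\log N\bigr).
\]
\end{enumerate}
\end{theorem}

The two conditions in part 3 keep the selected system alive and its speed finite. When $\lambda$ is regularly varying, that speed is asymptotic to $\lambda(\log N)$.

For a nondecreasing positive sequence $a=(a_k)_{k\ge0}$, define the \emph{cutoff recursion} and its lifetime by
\begin{equation}\label{recursion}
 b_0=0,\qquad b_{k+1}=b_k+\lambda(a_k-b_k),\qquad \tau(a)=\inf\{k:b_k\ge a_k\}.
\end{equation}
The recursion is run only up to $\tau(a)\in\mathbb N\cup\{\infty\}$.

\begin{theorem}[The slowest ray]\label{thm:ray}
Assume \eqref{H}, and let $a\ge0$ be nondecreasing and unbounded. Almost surely on $\Ssurv$,
\[
 \inf_\xi\limsup_n\frac{V(\xi_n)}{a_n}=c(a):=\inf\{c>0:\ \tau(ca+K)=\infty\text{ for some }K>0\}.
\]
For every law, $1\le c(G)\le2$. If $\lambda$ is regularly varying of index $-r<0$, then
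\[
 c(G)=(1+r)\,r^{-r/(1+r)}.
\]
\end{theorem}

Thus insisting on one ray, instead of a new path for each $n$, never costs more than a factor two. Both theorems come from one estimate. Let $T(a)$ be the supremum of $|u|$ over vertices with $V(u_k)\le a_k$ for all $k\le|u|$.

\begin{theorem}[Accuracy of the recursion]\label{thm:barrier}
Assume \eqref{H}. For $\delta\in(0,1)$ there are $h_\delta,c_\delta>0$ with the following property. If $a$ is nondecreasing, $a_0\ge h_\delta$, and $0\le x\le(1+\delta)a_0$, then
\begin{align}
 \PP_x\{T((1-\delta)a)\ge\tau(a)\}&\le e^{-x-\delta a_0/40}\qquad\text{if }\tau(a)<\infty,\label{upper}\\
 \PP_x\{T((1+\delta)a)\ge\tau(a)\}&\ge c_\delta e^{-x}.\label{lower}
\end{align}
\end{theorem}

\subsection{Values of the cutoff rate}

Let $\psi_h(\theta)=\E_Q[e^{\theta X};D\le h]$. For large $h$ it has a minimizer $\theta_h$. Let $Q^h$ have density $e^{\theta_hX}\ind_{\{D\le h\}}/\psi_h(\theta_h)$ with respect to $Q$. Under $Q^h$ the variable $X$ is centered; call its variance $v_h$.

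\begin{proposition}[Order of magnitude for every law]\label{prop:order}
Under \eqref{H}, for all large $h$,
\[
 \lambda(17h)\le-\log\psi_h(\theta_h)+v_h/h^2\le13\lambda(h).
\]
Moreover $\lambda(h)\to0$, and $\lambda(h)\ge ch^{-2}$ for some $c>0$ and all large $h$.
\end{proposition}

The case of nonzero drift is
\begin{equation}\label{drift}
 \E_Q|X|<\infty,\qquad \mu:=\E_QX\ne0,\qquad \E_Q\zeta=\E[W\log^+W]<\infty.
\end{equation}
Let $J=-X\operatorname{sgn}\mu$ be the displacement against the drift, and put
\[
 \kappa(h)=\inf_{y\ge1}\frac1y\log\Bigl(2+\frac1{y\,Q(J\ge y,\ D\le h)}\Bigr).
\]

\begin{theorem}[A one-jump formula]\label{thm:drift}
Under \eqref{H} and \eqref{drift}, for every $\delta\in(0,1)$ and all large $h$,
\[
 (1-\delta)|\mu|\kappa(h)\le\lambda(h)\le(1+\delta)|\mu|\kappa((1-\delta)h).
\]
\end{theorem}

\begin{proposition}[Finite variance]\label{prop:bessel}
Assume \eqref{H}, $\E_QX=0$, $\sigma^2=\E_QX^2<\infty$, and $y^2Q(\zeta>y)\to c_1\in[0,\infty)$. Then $\lambda(h)\sim\sigma^2j^2/(2h^2)$, where $j$ is the first positive zero of the Bessel function of the first kind of order $(1/4+2c_1/\sigma^2)^{1/2}$.
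\end{proposition}

For $c_1=0$ we have $j=\pi$ and recover the classical constants. For $c_1>0$, large families change the Brunet--Derrida constant while preserving its order.

\subsection{Persistent occupation and the open questions}

Let $I$ be one of the functions
\[
 I(y)=(\alpha-1)\log y\quad(\alpha>1),\qquad I(y)=c_0y^\beta\quad(c_0>0,\ 0<\beta<1),
\]
and put $\beta=0$ in the first case. Consider the tail conditions, as $y\to\infty$,
\begin{align}
 y\,Q(J\ge y)&\le e^{-(1+o(1))I(y)},\label{Tup}\\
 y\,Q(J\ge y,\ D\le(1+\gamma)y)&\ge e^{-(1+o(1))I(y)}\quad\text{for every }\gamma>0.\label{Tlow}
\end{align}
Fix a band width $w>0$ and let $N_\xi^k=\#\{n:kw\le V(\xi_n)<(k+1)w\}$. Put $w_*=w$ if $X$ is nonarithmetic, and $w_*=d\lfloor w/d\rfloor$ if it is arithmetic with span $d$. Define
\[
 \mathcal L=\sup_\xi\liminf_{k\to\infty}\frac{|\mu|I(kw)}{kw}N_\xi^k,\qquad
 C_\beta=\sup_{u>0}\frac{1-(1+u)^{\beta-1}}{(1-\beta)u^\beta}.
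\]
In particular $C_0=1$.

\begin{theorem}[Exact persistent occupation]\label{thm:occupation}
Assume \eqref{H} and \eqref{drift}.
\begin{enumerate}
\item Under \eqref{Tup}, $\lambda(h)\ge(1+o(1))|\mu|I(h)/h$, and $\mathcal L\le wC_\beta$ almost surely on $\Ssurv$.
\item Under \eqref{Tlow}, $\lambda(h)\le(1+o(1))|\mu|I(h)/h$, and $\mathcal L\ge w_*C_\beta$ almost surely on $\Ssurv$.
\end{enumerate}
If both conditions hold and $w_*=w$, then $\mathcal L=wC_\beta$ almost surely on $\Ssurv$.
\end{theorem}

The table collects the resulting equivalents. Its last two rows assume \eqref{drift}--\eqref{Tlow}, with either sign of drift.
\begin{center}\small\renewcommand{\arraystretch}{1.35}
\begin{tabular}{@{}llll@{}}
\toprule
Class & $\lambda(h)$ & $L_n$ & $c(G)$\\
\midrule
Finite variance & $\sigma^2j^2/(2h^2)$ & $(3\sigma^2j^2n/2)^{1/3}$ & $3\cdot2^{-2/3}$\\
Polynomial & $|\mu|(\alpha-1)h^{-1}\log h$ & $(|\mu|(\alpha-1)n\log n)^{1/2}$ & $2$\\
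Stretched exponential & $|\mu|c_0h^{\beta-1}$ & $((2-\beta)|\mu|c_0n)^{1/(2-\beta)}$ & $(2-\beta)(1-\beta)^{-\frac{1-\beta}{2-\beta}}$\\
\bottomrule
\end{tabular}
\end{center}
The last row includes the model of \cite{CH} and identifies its constant. The rational negative-drift example of \cite[Appendix D]{SB}, at $t=1$, has bounded $W$, $\mu=-31/36$ and $\alpha=3$. Its optimal persistent local time is therefore $(18/31)\,k/\log k$.

We state the answers to the questions of AHS in their units. Theorem~1.2 of \cite{AHS} assumes, for some $t>0$ and $1<\alpha_1\le\alpha_2$,
\begin{equation}\label{AHS}
\begin{gathered}
 m(t)=1,\qquad \bar\mu:=\E\sum_iY_ie^{-tY_i}>0,\qquad \E\sum_i|Y_i|^{\alpha_1}e^{-tY_i}<\infty,\\
 \sum_ie^{-tY_i}\in L\log L,\qquad \PP(\min_iY_i\le-y)\ge e^{-ty}y^{-\alpha_2}\quad(y\text{ large}).
\end{gathered}
\end{equation}
With unit bands, the two quantities in question are
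\[
 A_*=\inf_\xi\limsup_n\frac{V(\xi_n)}{\sqrt{n\log n}},\qquad
 L_*=\sup_\xi\liminf_k\frac{\log k}{k}N_\xi^k.
\]
Put $\varpi=1$ for nonarithmetic displacements and $\varpi=d\lfloor1/d\rfloor$ for span $d$.

\begin{corollary}[Open Questions 1(i) and 2 of AHS]\label{cor:AHS}
Under \eqref{AHS}, almost surely on $\Ssurv$, the number $tA_*$ equals the constant $c(a)$ of Theorem~\ref{thm:ray} for the walk $tV$ and $a_n=\sqrt{n\log(n+1)}$. Moreover
\[
 2\sqrt{\frac{\bar\mu(\alpha_1-1)}t}\le A_*\le2\sqrt{\frac{\bar\mu(\alpha_2-2)}t},\qquad
 \frac{\varpi t}{\bar\mu(\alpha_2-2)}\le L_*\le\frac t{\bar\mu(\alpha_1-1)}.
\]
If $\PP(\min_iY_i\le-y)$ and $\E\#\{i:Y_i\le-y\}$ are both $e^{-ty}y^{-\alpha-1+o(1)}$, then
\[
 A_*=2\sqrt{\bar\mu(\alpha-1)/t},\qquad\text{and, if }\varpi=1,\qquad
 L_*=\frac t{\bar\mu(\alpha-1)}=\frac4{A_*^2}.
\]
\end{corollary}

Hence $0<L_*<\infty$ unless the span exceeds one. In that case infinitely many unit bands are empty and $L_*=0$.

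\subsection{Guide to the proofs}

\paragraph{Why no scaling limit is needed.}
Condition \eqref{H} says that the tilted walk can travel a distance $h$, in either direction, with probability $e^{-o(h)}$. This remains true when it has a drift. Confined pieces can therefore be joined at negligible cost, wherever they start and end. This fact replaces the usual small-deviation theorem.

\paragraph{Why the two moments match.}
For the upper bound we count first violations of the cutoff, by a particle or by a whole family. For the lower bound we guide the walk so that its log-likelihood stays below the same cutoff. The associated martingale then has uniformly small family contributions, so it is bounded in $L^2$ without any sibling moment.

\paragraph{Where $C_\beta$ comes from.}
With cutoff $b$, a ray repeatedly crosses $[b,(1+u)b]$ and pays $I(ub)$ for each return. Optimizing $u$ gives the lower bound. For $\beta>0$, testing local times against the weight $x^{\beta-2}$ shows that no other behavior does better.

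\section{Nearly free motion and guided walks}

The \emph{record} $\omega(u)$ of a vertex is the sequence of pairs $(V(u_k)-V(u_{k-1}),\log^+W(u_{k-1}))$, $1\le k\le|u|$. Here $W(v)$ is the value of $W$ for the family of $v$. Induction gives the many-to-one identity
\begin{equation}\label{m21}
 \E_x\sum_{|u|=n}e^{-V(u)}F(\omega(u))=e^{-x}\E_QF\bigl((X_k,\zeta_k)_{k\le n}\bigr),\qquad F\ge0.
\end{equation}
Summing over $n$ gives its version at stopping times.

For $0<|\theta|<1$ we have $\E_Qe^{\theta X}=m(1-\theta)>1$. Indeed, if equality held, then $m(1-\theta/2)\ge1$ and the Cauchy--Schwarz inequality would force $X=0$. This would give $\E\nu=\E_Qe^X=1$. By monotone convergence, for each $\eps\in(0,1)$,
\begin{equation}\label{convex}
 \psi_h(\pm\eps)>1\ge\psi_h(0)\qquad\text{for all large }h.
\end{equation}
By convexity, $\theta_h$ exists and tends to zero.

\begin{proof}[Proof of Proposition~\ref{prop:order}]
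Consider a path of length $n$ all of whose steps satisfy $D\le h$. The density of $Q$ relative to $Q^h$ on this path is $\psi_h(\theta_h)^ne^{-\theta_h(S_n-S_0)}$. On confined paths the second factor does not affect exponential rates in $n$.

On $\C_n(h)$ every step has $D\le h$. Under $Q^h$, optional stopping bounds the mean exit time from $[0,h]$ by $4h^2/v_h$. Each block of $\lceil8h^2/v_h\rceil\le9h^2/v_h$ steps is thus survived with probability at most $1/2$. Since $(\log2)/9>1/13$, this proves the second inequality.

For the first, let $H=8h$ and $f(x)=((1-x^2/H^2)^+)^2$. This function is $C^1$, satisfies $f''\ge-4/H^2$, and is convex on each component of $\{|x|\ge H/\sqrt3\}$. If $|x|\ge H/\sqrt3+h$, Jensen's inequality gives $\E_{Q^h}f(x+X)\ge f(x)$. Otherwise $f(x)\ge1/4$, and
\[
 \E_{Q^h}f(x+X)\ge f(x)-2v_h/H^2\ge\bigl(1-v_h/(8h^2)\bigr)f(x).
\]
So the walk stays within $8h$ of its start for $n$ steps with probability at least $(1-v_h/(8h^2))^n$. Started at $9h$, such a path belongs to $\C_n(17h)$. This proves the first inequality.

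By Fatou's lemma and $\psi_h(\theta_h)\le1$, we have $\psi_h(\theta_h)\to1$. Scheff\'e's lemma gives $Q^h\to Q$ in total variation. Hence $\liminf v_h>0$ and $v_h/h^2\to0$, which gives the last two assertions.
\end{proof}

A \emph{strategy} is a law on step sequences whose first $k$ steps have a density $Z_k$ with respect to $Q$, for every $k$. Strategies can be concatenated at stopping times, and their densities then multiply. Conditioning $Q$ on an event of probability $q$ gives a strategy with $Z_k\le1/q$ for all $k$.

\begin{lemma}[Moves]\label{lem:move}
For $\eps\in(0,1)$ there is $R\ge1$ such that, for all $x,y$, some stopped strategy leads from $x$ to within $R$ of $y$ with the following properties. The walk stays on the same side of $x$ as $y$, and passes $y$ by at most $R$. Every step has $D\le R$. At every time $k$ of the move,
\[
 k\le R|S_k-x|,\qquad Z_k\le Re^{\eps|S_k-x|}.
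\]
Consequently, paths with these geometric properties have $Q_x$-probability at least $R^{-1}e^{-\eps(|y-x|+R)}$.
\end{lemma}
\begin{proof}
Let $y\ge x$ and fix $h$ as in \eqref{convex}. Use iid steps with density $e^{\eps X}\ind_{\{D\le h\}}/\psi_h(\eps)$. By convexity their mean $\mu'$ is positive. Their joint density is at most $e^{\eps(S_k-x)}$. Condition on the event $\{S_k-x\ge\mu'k/2\text{ for all }k\}$, which has probability $q>0$, and stop on reaching $[y,\infty)$. Any $R\ge\max\{h,2/\mu',1/q\}$ works. For $y<x$ use $-\eps$.
\end{proof}

\begin{lemma}[A bound uniform in time]\label{lem:uniform}
With $\eps$ and $R$ as above, for all $h\ge0$ and $n\ge1$,
\[
 p_n(h)\le\exp\{-n\lambda(h+3R)+\eps h+3R\}.
\]
\end{lemma}
\begin{proof}
Let $p=Q_x(\C_n(h))>0$. Start within $R$ of $x$, and take $n$ steps that would realize $\C_n(h)$ from $x$. Then move back to within $R$ of $x$. This loop has probability at least $pR^{-1}e^{-\eps(h+2R)}$ and lasts at least $n$ steps. Throughout it, $S_k\le h+R$ and $S_k-\zeta_{k+1}\ge-2R$. Repeating it $i$ times gives $p_{in}(h+3R)\ge(pe^{-\eps h-3R})^i$. Let $i\to\infty$.
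\end{proof}

\begin{lemma}[Realizing a strategy in the tree]\label{lem:realize}
Let $x\ge0$ and $n\le\infty$. Suppose that a strategy started at $x$ satisfies, almost surely,
\begin{equation}\label{budget}
 \log Z_{k+1}+2\log(k+1)\le S_k-\zeta_{k+1}+\log K\qquad(0\le k<n).
\end{equation}
Let $A$ be a Borel set of step sequences of length $n$ with full probability under the strategy. With $\PP_x$-probability at least $e^{-x}/(4+8K)$, some path of length $n$ from the root has its record in $A$.
\end{lemma}
\begin{proof}
Inequality \eqref{budget} also holds $Q$-almost surely, because it is trivial where $Z_{k+1}=0$. By \eqref{m21} it holds at every vertex. The process $M_k=\sum_{|u|=k}e^{-V(u)}Z_k(\omega(u))$ is a martingale of mean $e^{-x}$. By \eqref{budget} and $W\le e^{\log^+W}$, each family contributes at most $K(k+1)^{-2}$ to $M_{k+1}$. These contributions are conditionally independent, so
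\[
 \E_x(M_{k+1}-M_k)^2\le K(k+1)^{-2}e^{-x},\qquad \E_xM_k^2\le(1+2K)e^{-x}.
\]
Choose a compact set $A'\subset A$ of strategy probability at least $1/2$. Restrict $M_k$ to vertices whose records are prefixes of elements of $A'$. The restricted sum has mean at least $e^{-x}/2$. By the Cauchy--Schwarz inequality it is positive with probability at least $e^{-x}/(4+8K)$. This settles finite $n$. For $n=\infty$, these vertices form a locally finite tree, which is infinite with at least the same probability. K\"onig's lemma gives a ray, and its record belongs to the closed set $A'$.
\end{proof}

\section{The recursion predicts extinction}

We prove Theorem~\ref{thm:barrier}. Put $\eta=\delta/8$ and $\eps=\eta^2/40$, and take $R$ from Lemma~\ref{lem:move}. Throughout, $a_0$ is large in terms of $\delta$ and the law; in particular $\lambda(2\eta a_0)\le1$. Write $\tau=\tau(a)$. For $k<\tau$ we have $a_k>b_k\ge k\lambda(a_k)$. Proposition~\ref{prop:order} therefore gives
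\begin{equation}\label{time}
 k\le Ca_k^3\qquad(k<\tau).
\end{equation}

Partition $\{k:0\le k<\tau\}$ according to the integer part of $\log_{1+\eta}(a_k+b_k)$. The nonempty classes are consecutive intervals $E_1,E_2,\dots$, finite by \eqref{time}. Let $A_j,B_j$ be the values of $a_k,b_k$ at the first point of $E_j$. Since $B_j<A_j$,
\begin{equation}\label{blocks}
 0\le a_k-A_j\le2\eta A_j,\quad 0\le b_k-B_j\le2\eta A_j\quad(k\in E_j),\qquad
 \sum_{i\le j}A_i\le\frac{8A_j}\eta.
\end{equation}

\begin{proof}[Proof of \eqref{upper}]
On $E_j$ use the cutoff $U_j=B_j-2\eta A_j$. Call a time $k\in E_j$ \emph{admissible} if
\[
 U_j+\zeta_{k+1}\le S_k\le(1-\delta)a_k.
\]
By \eqref{blocks}, $(1-\delta)a_k\le U_j+h_j$, where $h_j=A_j-B_j-4\eta A_j$. Also $a_k-b_k\ge h_j+2\eta A_j$. If $h_j<0$, no time in $E_j$ is admissible. If $h_j\ge0$, then for $k\in E_j$,
\begin{equation}\label{increments}
 a_k-b_k>1,\qquad b_{k+1}-b_k\le\min\{1,\lambda(h_j+3R)\}.
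\end{equation}
In the latter case $b_{k+1}<a_{k+1}$. Thus time $\tau-1$ is never admissible.

Fix $k\in E_j$, and let $q_k$ be the $Q_x$-probability that all earlier times are admissible. If $q_k>0$, then \eqref{increments} applies at all those times. A piece $E_i\cap[0,k)$ with $\ell\ge1$ points contributes a factor at most $p_{\ell-1}(h_i)$. The Markov property, Lemma~\ref{lem:uniform} and \eqref{blocks} give
\[
 \log q_k\le-b_k+\sum_{i\le j}(1+\eps A_i+3R)\le-B_j+16\eps A_j/\eta\le-B_j+\eta A_j.
\]

A path of length $\tau$ below $(1-\delta)a$ has a first inadmissible time, say $k\in E_j$. Its vertex $u$ at that time satisfies $e^{U_j-V(u)}\max\{1,W(u)\}>1$. The variable $W(u)$ is independent of $\omega(u)$, and $\E\max\{1,W\}\le2$. By \eqref{m21}, the expected number of such vertices is at most
\[
 2e^{U_j-x}q_k\le2e^{-x-\eta A_j}\le2e^{-x-\eta a_k/2}.
\]
By \eqref{time}, the sum over $k<\tau$ is at most $C_\delta e^{-x-\eta a_0/4}$. Since $\eta/4=\delta/32$, this proves \eqref{upper} for large $a_0$.
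\end{proof}

\begin{proof}[Proof of \eqref{lower}]
Now put $U_j=B_j+5\eta A_j$, $h_j=A_j-B_j+2\eta A_j$, and $\ell_j=\#E_j$. For $k\in E_j$ we have $h_j\ge a_k-b_k$, so $\lambda(h_j)\le\min\{1,b_{k+1}-b_k\}$. Using the bound $1$ for the last point of $E_j$ gives
\begin{equation}\label{cost}
 \sum_{i\le j}\ell_i\lambda(h_i)\le B_j+2\eta A_j+1.
\end{equation}
By \eqref{fekete}, choose $y_j\in[0,h_j]$ with $Q_{y_j}(\C_{\ell_j}(h_j))\ge\frac12e^{-\ell_j\lambda(h_j)}$.

We build a strategy in phases. In phase $j$, first move to within $R$ of $U_j+y_j$. Then take $\ell_j$ steps distributed as under $Q_{y_j}(\,\cdot\mid\C_{\ell_j}(h_j))$. Since $U_j+h_j=(1+7\eta)A_j$, all positions in phase $j$ belong to $[0,(1+\delta)A_j]$. The phase begins no earlier than time $\min E_j$. Thus the walk stays below $(1+\delta)a$, and the total duration is at least $\tau$. It remains to verify \eqref{budget} with $K$ independent of $a$ and $x$.

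At any moment, phase $i$ has added at most $\ell_i\lambda(h_i)+\log(2R)+2\eps A_i$ to $\log Z$. By \eqref{time} and Lemma~\ref{lem:move}, phase $j$ ends by time $C_\delta A_j^3$. Hence \eqref{blocks} and \eqref{cost} give, for every step $k+1$ of phase $j$,
\begin{equation}\label{phase}
 \log Z_{k+1}+2\log(k+1)\le B_j+4\eta A_j\le U_j-2R.
\end{equation}
During the conditioned part, and during a downward move, $S_k-\zeta_{k+1}\ge U_j-2R$. So \eqref{budget} holds there.

An upward move may start far below $U_j$. Let it start at position $z$ and time $k_0$. Then
\[
 \log Z_{k_0}+2\log(k_0\vee1)\le z.
\]
For $j=1$ this says $x\ge0$. For $j>1$ it follows from \eqref{phase} and $z\ge U_{j-1}-R$. With $g=S_{k+1}-z\ge0$, Lemma~\ref{lem:move} gives
\begin{align*}
 \log Z_{k+1}+2\log(k+1)&\le z+\log R+\eps g+2\log(1+Rg)\\
 &\le z+g+C_\delta\le S_k-\zeta_{k+1}+2R+C_\delta.
\end{align*}
Lemma~\ref{lem:realize} now gives \eqref{lower}, also when $\tau=\infty$.
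\end{proof}

\section{Low paths and the slowest ray}

We use two standard facts. First, generation sizes tend to infinity on $\Ssurv$. So a construction that succeeds below each vertex with probability bounded away from zero succeeds somewhere, almost surely on $\Ssurv$. We call this \emph{amplification}. Second, fix an integer $K_0$ with
\[
 \E\min\{K_0,\#\{i:Y_i\le K_0\}\}>1.
\]
Keeping up to $K_0$ children with displacement at most $K_0$ defines the \emph{bounded subtree} of a vertex. It is a supercritical Galton--Watson tree with bounded offspring, and it grows exponentially when it survives.

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
For the constant barrier $h$, the gap $g_k=h-b_k$ obeys $g_{k+1}=g_k-\lambda(g_k)$. Monotonicity of $\lambda$ gives $\Phi(g_k)-\Phi(g_{k+1})\le1$. Fix $h_0$ with $\lambda(h_0)\le1$. While $g_k\ge h_0$, monotonicity also gives $\Phi(g_k+1)-\Phi(g_{k+1}+1)\ge1$. Once $g_k<h_0$, a bounded number of steps remain. Since $\lambda\to0$, we obtain
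\begin{equation}\label{constant}
 \Phi(h)\le\tau(h)\le\Phi(h+2)\qquad(h\text{ large}).
\end{equation}
Apply \eqref{upper} with $h=G_n-2$ and $x=(1-\delta)h$, and \eqref{lower} with $h=G_n$ and $x=(1+\delta)h$. This gives $-\log\PP(L_n\le0)\sim G_n$.

By \eqref{upper} with $x=0$ and Borel--Cantelli, $T((1-\delta)h)<\tau(h)$ for all large integers $h$. Conversely, almost surely on $\Ssurv$ some bounded subtree is infinite. So for large $h$, generation $\lfloor\sqrt h\rfloor$ contains at least $h$ vertices whose ancestral lines stay below $\delta h$. By \eqref{lower}, the probability that this happens while $T((1+2\delta)h)<\tau(h)$ is at most $(1-c_\delta)^h$. Apply Borel--Cantelli again. Since $L_n\le h$ exactly when $T(h)\ge n$, \eqref{constant} yields $L_n\sim G_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2]
For $a_k=h+k\lambda(h)$, induction gives $b_k\le k\lambda(h)$, so $\tau(a)=\infty$. Taking $x=(1+\delta)h$ in \eqref{lower} gives
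\begin{equation}\label{rholow}
 \rho((1+\delta)\lambda(h))\ge c_\delta e^{-(1+\delta)h}.
\end{equation}
For $a_k=h+(1-\delta)k\lambda(h)$, induction gives $b_k\ge k\lambda(h)$, so $\tau(a)\le r:=\lceil h/(\delta\lambda(h))\rceil$. Taking $x=(1-\delta)h$ in \eqref{upper} gives
\begin{equation}\label{rhoup}
 \PP\{\exists|u|=r:\ V(u_k)\le(1-\delta)^2\lambda(h)k\text{ for }k\le r\}\le e^{-(1-\delta)h}.
\end{equation}
Use both estimates with $\delta/2$ in place of $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ray}]
The quantity $b+\lambda(a_k-b)$ increases with $b$ and decreases with $a_k$. Hence raising the barrier can only increase $\tau$. If $c>c(a)$, then $\tau(ca+K)=\infty$ for all large $K$. By \eqref{lower}, with positive probability some ray has $\limsup V(\xi_n)/a_n\le(1+\delta)c$. Amplification applies because $a$ is nondecreasing and unbounded. If $c<c(a)$, then \eqref{upper} gives
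\[
 \PP\{T((1-\delta)(ca+K))=\infty\}\le e^{-\delta K/40}\qquad(K\text{ large}).
\]
The left side increases with $K$, so it vanishes. Thus no ray has limsup below $(1-\delta)c$. This proves the formula.

The bound $c(G)\ge1$ follows from $L_n\sim G_n$. By the definition of $G$,
\begin{equation}\label{Gstep}
 \lambda(G_{k+1})\le G_{k+1}-G_k\le\lambda(G_k).
\end{equation}
Take $a=2G+K$ with $K=\sup_k(G_{k+1}-G_k)<\infty$. If $b_k\le G_k$, then $a_k-b_k\ge G_{k+1}$, and so $b_{k+1}\le G_{k+1}$. Hence $c(G)\le2$.

Now let $\lambda$ have index $-r$. Then $G_{k+1}-G_k\sim\lambda(G_k)$ by \eqref{Gstep}. Suppose $c>u+u^{-1/r}$ for some $u>0$. Then $\lambda((c-u)G_k+K)\le u(G_{k+1}-G_k)$ for all large $k$, and for all $k$ once $K$ is large. For the barrier $cG+K$, induction gives $b_k\le uG_k$, so $\tau=\infty$.

Conversely, suppose $\tau(cG+K)=\infty$ and let $u=\liminf b_k/G_k\in[0,c]$. For each $\eps>0$, eventually $b_{k+1}-b_k\ge\lambda((c-u+\eps)G_k)$. Summation gives $u\ge(c-u+\eps)^{-r}$. Therefore
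\[
 c(G)=\min_{u>0}(u+u^{-1/r})=(1+r)r^{-r/(1+r)}.\qedhere
\]
\end{proof}

\section{The speed under selection}

We prove part 3 of Theorem~\ref{thm:main}. Realize the selected system inside $N$ independent full trees, and let $\delta<1/4$. Suppose each selected particle is given a variable determined by the relative positions in its next $r$ generations. Symmetric functions of these $N$ variables are iid along every residue class of times modulo $r$. They therefore obey the strong law.

\paragraph{Lower bound.}
Take $h=(1+2\delta)\log N$ and $\eps=(1-\delta)^2\lambda(h)$, with $r$ as in \eqref{rhoup}. Call $u$ \emph{slow} if its subtree realizes the event in \eqref{rhoup}. Let $\Delta(u)\ge0$ be the largest drop below $V(u)$ in the next $r$ generations of its subtree. The maximal inequality for the martingale $\sum_{|v|=n}e^{-V(v)}$ gives $\PP(\Delta>y)\le e^{-y}$. Put $\Xi(u)=(\eps r+\Delta(u))\ind_{\{u\text{ slow}\}}$. With $p=e^{-(1-\delta)h}$,
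\[
 \E\Xi\le\eps rp+\int_0^\infty\min\{p,e^{-y}\}\,dy\le C_\delta hp.
\]
Since $(1-\delta)(1+2\delta)>1$ and $\eps\ge ch^{-2}$, we get $N\E\Xi=o(\eps)$.

Cut the ancestral line of the lowest particle at time $n$ into pieces. From the current vertex $u$, cut after the first $j\le r$ for which the displacement exceeds $\eps j$. If there is no such $j$, then $u$ is slow; cut after $r$ steps, with displacement at least $\eps r-\Xi(u)$. Stop when fewer than $r$ steps remain. By Borel--Cantelli, the last piece drops by $o(n)$. Thus
\[
 x_n^-\ge\eps(n-r)-\sum_{k<n}\ \sum_{u\text{ selected at time }k}\Xi(u)-o(n).
\]
The strong law gives $\liminf x_n^-/n\ge\eps-N\E\Xi$.

\paragraph{Upper bound.}
Take $h=(1-2\delta)\log N$, $\eps=(1+\delta)\lambda(h)$, and $\eps'=(1+\delta)\eps$. By \eqref{rholow}, $\rho(\eps)\ge cN^{\delta-1}$. For a suitable $g=O(\log N)$, a bounded subtree has more than $N$ vertices in generation $g$ with probability at least $c$. Put $r_1=\lceil K_0g/(\delta\eps)\rceil$ and $r=r_1+g$.

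Call a particle \emph{productive} if it has more than $N$ descendants after $r$ generations whose lines stay below slope $\eps'$, measured from that particle. It suffices to stay below slope $\eps$ for $r_1$ steps and then use a bounded subtree. So a particle is productive with probability at least $cN^{\delta-1}$. Call a time \emph{bad} if no selected particle is productive. This has probability at most $e^{-cN^\delta}$.

If $n$ is not bad, then $x^+_{n+j}\le x_n^++\eps'j$ for some $1\le j\le r$. Otherwise those lines of a productive particle would stay strictly below the highest selected particle. By induction they would all be kept, leaving more than $N$ particles.

Let $\Theta_n$ be the $N$th smallest displacement among the children of the particles selected at time $n$. These variables are iid, and $x_{n+1}^+-x_n^+\le\Theta_n$. Suppose $\Theta_n>y\ge K_0$. Then some parent has no displacement at most $y$, and the other $N-1$ parents together have fewer than $N$ displacements at most $K_0$. Independence and a Chernoff bound give
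\[
 \PP(\Theta_0>y)\le CNe^{-cN}\PP(\min_iY_i>y),\qquad \E(\Theta_0-K_0)^+\le CNe^{-cN}.
\]
Advance one step from each bad time, and $j$ steps as above from each other time. The strong law gives
\[
 \limsup_nx_n^+/n\le\eps'+K_0e^{-cN^\delta}+CNe^{-cN}=(1+o(1))\eps'.
\]
Since $\delta$ is arbitrary, the proof is complete.\qed

\section{Nonzero drift: one jump per crossing}

Assume \eqref{H} and \eqref{drift}. Call a path \emph{$r$-regular} if $|S_k-S_0-\mu k|\le r$ and $\zeta_k\le r$ at each of its steps. Fix $A>0$. By the strong law and $\E_Q\zeta<\infty$, the first $\lfloor Ar\rfloor$ steps are $r$-regular with probability tending to one as $r\to\infty$.

Let $\Gamma$ be a set of steps with $|X|>3r$. A \emph{$\Gamma$-jump} consists of $k<r/|\mu|$ steps forming an $r$-regular path, followed by a step in $\Gamma$. Before that step the walk stays within $2r$ of its start. For large $r$, different values of $k$ give disjoint events. Hence
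\begin{equation}\label{jump}
 Q(\Gamma\text{-jump})\ge\frac{r\,Q(\Gamma)}{2|\mu|}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:drift}]
Write $\kappa=\kappa(h)$ and $q_h(y)=Q(J\ge y,D\le h)$, and let $\delta<1/10$. We have $\E_QJ<0$, while $\E_Qe^{\theta J}>1$ for small $\theta>0$. So $J$ has no finite positive exponential moment. Since $q_h(y)\uparrow Q(J\ge y)$, it follows that $\kappa\to0$.

\emph{Lower bound.} Put $\theta=(1-\delta)\kappa$. On $\C_n(h)$ every step has $D\le h$ and $|S_n-S_0|\le h$. Hence $p_n(h)\le e^{\theta h}\E_Q[e^{\theta J};D\le h]^n$. Fix an integer $K\ge2$. Dominated convergence gives
\[
 \E_Qe^{\theta\min\{J,K/\kappa\}}=1-|\mu|\theta+o(\theta).
\]
For $y\ge K/\kappa$, the definition of $\kappa$ gives $q_h(y)\le1/(y(e^{\kappa y}-2))\le\kappa e^{-\kappa y}$. Therefore
\[
 \E_Q[e^{\theta J};\kappa J\ge K,D\le h]\le\kappa\sum_{i\ge K}e^{(1-\delta)(i+1)-i}\le C_\delta\kappa e^{-\delta K}.
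\]
For large $K$ and then large $h$, we obtain $\lambda(h)\ge(1-2\delta)|\mu|\kappa$.

\emph{Upper bound.} Choose $y_0$ achieving the infimum defining $\kappa$ within a factor $1+\delta$. Then $y_0\to\infty$, because $(1+\delta)\kappa y_0\ge\log2$. Moreover
\[
 e^{-(1+\delta)\kappa y_0}\le y_0q_h(y_0)\le y_0Q(J\ge y_0)\to0,
\]
so $\kappa y_0\to\infty$. For some $i\ge0$, the event $\{2^iy_0\le J<2^{i+1}y_0,D\le h\}$ has probability at least $2^{-i-1}q_h(y_0)$. Put $y=2^iy_0\le h$, and split this event according to $\zeta$. We find $z\in[0,h]$ such that
\[
 \Gamma=\{y\le J<2y,\ z\le\zeta\le z+\delta h,\ D\le h\}
 \quad\text{satisfies}\quad yQ(\Gamma)\ge\tfrac\delta4e^{-(1+\delta)\kappa y}.
\]

Take $r=\delta y/2$ and $x_0=z+5\delta h$. A cycle starts within $\delta y$ of $x_0$ and makes a $\Gamma$-jump. It lands at a distance $g\in[(1-2\delta)y,3y]$ from $x_0$, on the side from which the drift points to $x_0$. It then follows an $r$-regular path of $\lfloor g/|\mu|\rfloor$ steps, and ends within $\delta y$ of $x_0$. By \eqref{jump}, a cycle has probability at least $c_\delta e^{-(1+\delta)\kappa y}$. It lasts at least $(1-3\delta)y/|\mu|$ steps.

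The step in $\Gamma$ starts at a point $x\in[z+3\delta h,z+7\delta h]$. Thus $x-\zeta\ge2\delta h$ and $x+X^+\le D+7\delta h$. So the whole cycle obeys the constraints defining $\C_n((1+8\delta)h)$. Repeating cycles and using $\kappa y\to\infty$ gives
\[
 \lambda((1+8\delta)h)\le\frac{1+\delta+o(1)}{1-3\delta}\,|\mu|\kappa(h).
\]
Since $\delta$ is arbitrary, the theorem follows.
\end{proof}

The bounds on $\lambda$ in Theorem~\ref{thm:occupation} follow at once. Near-minimizers in the definition of $\kappa(h)$ tend to infinity and are at most $h$, and $I(y)/y$ eventually decreases. So \eqref{Tup} gives $\kappa(h)\ge(1+o(1))I(h)/h$. The choice $y=h/(1+\gamma)$ in \eqref{Tlow} gives the reverse bound as $\gamma\downarrow0$.

\section{The optimal persistent local time}

Translating a ray by a multiple of $w$, or adding a finite prefix, does not change the liminf that defines $\mathcal L$.

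\subsection{Overlapping crossings on one ray}

\begin{proof}[Proof of Theorem~\ref{thm:occupation}, part 2]
We may assume $w_*>0$. Fix $u>0$ and $\delta\in(0,1/4)$. Next choose $\gamma>0$ small in terms of $u$ and $\delta$, and then $b_0$ large. In this proof set
\[
 b_{i+1}=b_i+(1+4\delta)I(ub_i),\qquad r_i=\gamma b_i.
\]
Note that $b_{i+1}\sim b_i$. Let $z_i=b_i$ if $\mu>0$, and $z_i=(1+u)b_i$ if $\mu<0$.

Cycle $i$ of the strategy starts within $3r_i$ of $z_i$. It begins with a \emph{crossing}, namely $\lfloor ub_i/|\mu|\rfloor$ steps conditioned to be $r_i$-regular. Let $y$ be the distance from the resulting position to $z_{i+1}$, so that $|y-ub_i|\le6r_i$. Next condition on a $\Gamma$-jump, with $r=r_i$ and $\Gamma=\{J\ge y,D\le y+r_i\}$. Since $J\le D$, it lands within $3r_i$ of $z_{i+1}$.

Throughout the cycle, $S_k-\zeta_{k+1}\ge(1-8\gamma)b_i$. At the jump this uses $\zeta\le y+r_i$ if $\mu>0$, and $\zeta\le r_i$ if $\mu<0$. By \eqref{jump} and \eqref{Tlow}, the cycle adds at most $(1+\delta)I(ub_i)$ to $\log Z$. During cycle $i$ we therefore have
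\[
 \log Z_{k+1}\le\frac{1+\delta}{1+4\delta}\,b_{i+1}\le(1-\delta)b_i,\qquad k=O(b_i^2).
\]
If $8\gamma<\delta$, condition \eqref{budget} holds, uniformly over starting points within $w$ of $z_0$.

Say that cycle $i$ \emph{covers} the band $[x,x+w)$ if $(1+10\gamma)b_i\le x\le(1+u-10\gamma)b_i$. Consider the unconditioned walk from the start of such a cycle. By the two-sided renewal theorem \cite[Section XI.9]{Feller}, its expected total number of visits to the band is at least $w_*/|\mu|-o(1)$ as $x\to\infty$. By transience and the Markov property, this number has a uniformly geometric tail. We may therefore truncate it at a large constant with an arbitrarily small loss in mean. With probability tending to one, the walk is $r_i$-regular during the crossing and never visits the band afterwards. So under the strategy, given the past, the truncated number of visits during the crossing has mean at least $(1-\delta)w_*/|\mu|$ for large $x$.

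The number $n_x$ of cycles covering the band satisfies
\[
 n_x\sim\frac1{1+4\delta}\int_{x/(1+u-10\gamma)}^{x/(1+10\gamma)}\frac{db}{I(ub)}
 \sim\frac{x}{(1+4\delta)I(x)u^\beta}\int_{1/(1+u-10\gamma)}^{1/(1+10\gamma)}s^{-\beta}\,ds.
\]
By Azuma's inequality, the band receives fewer than $(1-2\delta)n_xw_*/|\mu|$ visits with probability at most $e^{-cn_x}$. This is summable over $x=kw$. Hence, almost surely under the strategy, only finitely many bands fall short.

Lemma~\ref{lem:realize} gives a ray with this property, with probability bounded below uniformly in the starting point modulo $w$. Amplification gives one almost surely on $\Ssurv$. Let $\gamma,\delta\to0$ along sequences and optimize over rational $u$. This yields $\mathcal L\ge w_*C_\beta$.
\end{proof}

\subsection{No ray does better}

\begin{proof}[Proof of Theorem~\ref{thm:occupation}, part 1, for $\beta=0$]
Fix $p\in(1,\alpha)$, so that $\E_Q(J^+)^p<\infty$. We use the following consequence of the Baum--Katz theorem \cite{BK}. For iid variables with a finite $p$th moment, the probability that the empirical mean deviates by a fixed amount from the true mean at some time $k\ge n$ is $o(n^{1-p})$.

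Let $\ell=\lfloor\delta k\rfloor$, $H=[kw,(k+\ell)w)$, and $n_0=\lceil(1+\delta)\ell w/|\mu|\rceil$. Apply that theorem to $\max\{J,-K\}$, with $K$ large. For large $k$, a walk started in $H$ visits $H$ at some time $n\ge n_0$ with probability at most $k^{1-p}$. By the strong Markov property, it makes more than $in_0$ visits with probability at most $k^{-i(p-1)}$. By \eqref{m21}, the probability that some path in the tree does so is at most
\[
 e^{(k+\ell)w}k^{-i(p-1)}\le e^{-\delta kw},\qquad\text{where }i=\Bigl\lceil\frac{(1+2\delta)kw}{(p-1)\log k}\Bigr\rceil.
\]
By Borel--Cantelli, for all large $k$ every ray visits one of the $\ell$ bands of $H$ at most $in_0/\ell$ times. Letting $\delta\downarrow0$ and $p\uparrow\alpha$ gives $\mathcal L\le w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:occupation}, part 1, for $\beta>0$]
Put $f(x)=x^{\beta-2}$, $F(x)=-x^{\beta-1}/(1-\beta)$, and $s=\operatorname{sgn}\mu$. By concavity of $F$ and the definition of $C_\beta$,
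\begin{equation}\label{dual}
 F(z+y)-F(z)\le F(b+y)-F(b)\le C_\beta y^\beta/b\qquad(z\ge b>0,\ y\ge0).
\end{equation}
Let $\theta=(1-\delta)c_0b/C_\beta$. Then $\theta f(x)\to0$ as $b\to\infty$, uniformly in $x\ge b$. Consider the quotient
\[
 \frac{e^{s\theta(F(x)-F(x+X))}\ind_{\{x+X\ge b\}}-1}{\theta f(x)}.
\]
Its upper limit, as $b\to\infty$ with $x\ge b$, is at most $J$. It is nonpositive when $J\le0$. When $J>0$ and $b\ge1$, \eqref{dual} bounds it by $J(1+J)^2e^{(1-\delta)c_0J^\beta}$, which is integrable by \eqref{Tup}. By the reverse Fatou lemma, its expectation is at most $-(1-\delta)|\mu|$ for all large $b$ and all $x\ge b$. Consequently
\[
 \exp\Bigl\{(1-\delta)|\mu|\theta\sum_{k<n}f(S_k)-s\theta F(S_n)\Bigr\}\ind_{\{S_0,\dots,S_n\ge b\}}
\]
is a supermartingale. Also $\theta|F|=O(b^\beta)$ on $[b,\infty)$. Put $q=\delta C_\beta/((1-\delta)^4|\mu|c_0)$. For large $b$, the maximal inequality gives
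\begin{equation}\label{quota}
 \sup_xQ_x\Bigl\{\exists n:\ S_0,\dots,S_n\ge b,\ \sum_{k<n}f(S_k)\ge q\Bigr\}\le e^{-\delta b/(1-\delta)}.
\end{equation}

Let $b_i=(1+\delta)^ib_0$ with $b_0$ large. Divide every path into stages $i=0,1,\dots$, each ending when a further amount at least $q$ of the sum of $f$ has been collected. A \emph{violation} is a position below $b_i$ during stage $i$, endpoints included. By \eqref{quota}, the walk completes the first $i$ stages without violation with probability at most $e^{-(b_i-b_0)/(1-\delta)}$. By \eqref{m21}, the expected number of first violations in the tree started at $x$ is at most
\[
 \sum_{i\ge0}e^{b_i-x}e^{-(b_i-b_0)/(1-\delta)}\le Ce^{-x}.
\]
If there is no violation, every ray satisfies, for all $i$,
\[
 \sum_{n:\,V(\xi_n)<b_i}f(V(\xi_n))\le i\,(q+f(b_0)).
\]
If the liminf defining $\mathcal L$ exceeds $L$ on $\xi$, the left side is at least $(1+o(1))L(c_0w)^{-1}\log b_i$. Hence
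\[
 \mathcal L\le\frac{c_0w\,(q+f(b_0))}{\log(1+\delta)}
\]
outside an event of $\PP_x$-probability at most $Ce^{-x}$. Letting $x\to\infty$ through multiples of $w$ shows that this bound holds $\PP$-almost surely. Then let $b_0\to\infty$ and $\delta\to0$.
\end{proof}

\subsection{Checking the tail conditions}

Suppose $\mu>0$, and write $Y_*=\min_iY_i$. For $0<\gamma'<\gamma$, keep only the lowest child and apply Markov's inequality to $W$. This gives
\begin{align*}
 Q(J\ge y,D\le(1+\gamma)y)&\ge\E\bigl[e^{-Y_*};Y_*\le-y,\ W\le e^{(1+\gamma)y}\bigr]\\
 &\ge\int_y^{(1+\gamma')y}e^z\bigl\{\PP(Y_*\le-z)-e^{-(1+\gamma)y}\bigr\}\,dz.
\end{align*}
The subtracted term contributes an exponentially small amount, and $\gamma'$ is arbitrary. So \eqref{Tlow} holds whenever
\begin{equation}\label{minimum}
 \PP(Y_*\le-y)\ge y^{-2}e^{-y-(1+o(1))I(y)}.
\end{equation}
In \cite{CH} the displacements are iid and $X$ has density $e^{-(1+o(1))c_0|x|^\beta}$ as $x\to-\infty$. Thus \eqref{Tup} and \eqref{minimum} both hold there.

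\begin{proof}[Proof of Corollary~\ref{cor:AHS}]
Pass to the walk $tV$, which has drift $\mu=t\bar\mu$ and band width $w=t$. Its transform exceeds one on $[0,1)$ by Jensen's inequality. It is infinite on $(1,\infty)$ by the tail bound in \eqref{AHS}. Hence \eqref{H} and \eqref{drift} hold.

Markov's inequality gives \eqref{Tup} with $I=(\alpha_1-1)\log y$. The calculation above gives \eqref{Tlow} with $I=(\alpha_2-2)\log y$; in particular $\alpha_2-2\ge\alpha_1-1>0$. Under the last hypothesis of the corollary, \eqref{minimum} holds with $I=(\alpha-1)\log y$. So does \eqref{Tup}, by summing the intensity over unit intervals. Theorem~\ref{thm:occupation} now gives all assertions about $L_*$.

The formula for $A_*$ is Theorem~\ref{thm:ray}. If two rates are ordered on $[h_1,\infty)$, their constants $c(a)$ are ordered in the same way: add $h_1$ to $K$ and compare the recursions by induction. For a rate asymptotic to $Ah^{-1}\log h$ we have $G_n\sim\sqrt{An\log n}$. The deterministic calculation in the proof of Theorem~\ref{thm:ray}, with $r=1$, then gives $c(a)=2\sqrt A$. Insert the bounds on $\lambda$ from Theorem~\ref{thm:occupation} and divide by $t$.
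\end{proof}

\section{Scope and open questions}

The results on low paths, survival and selection are first-order statements for every law satisfying \eqref{H}. They do not decide survival exactly at the critical constant $c(a)$. At nonzero drift, the second-order speed correction and the genealogy under selection remain to be found.

The occupation theorem is narrower. It requires nonzero drift, and its two bounds coincide only when the tail has an exponent and the bands are compatible with the lattice. For oscillating tails under \eqref{AHS}, we prove positivity and finiteness of $L_*$ but do not give its value. The centered constant studied in \cite{SB}, and Open Question~3 of AHS on Hausdorff dimensions, are not treated here. It is natural to ask whether, under \eqref{H} alone, some ray visits every sufficiently wide band at a large height $x$ at least $c/\lambda(cx)$ times.

\appendix
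\section{The finite-variance constant}

\begin{proof}[Proof of Proposition~\ref{prop:bessel}]
Fix $\gamma\in(0,1/3)$ and $s\ge1$. Rescale time by $h^2$, and space and the marks $\zeta_k$ by $h$. The rescaled marks above $\gamma$ converge to a Poisson process in which marks above $z\ge\gamma$ occur at rate $c_1z^{-2}$. Given these marks and their times, the other steps are iid. Their variance tends to $\sigma^2$, and their mean is $o(1/h)$ by the Cauchy--Schwarz inequality. Also $\max_{k\le sh^2}|X_k|=o(h)$ in probability. By the invariance principle, the walk converges jointly with the marks to an independent Brownian motion of variance $\sigma^2$.

Ignoring marks below $\gamma h$ enlarges $\C_{\lfloor sh^2\rfloor}(h)$. In the limit the Brownian motion is killed outside $(0,1)$, and at rate $c_1(x\vee\gamma)^{-2}$ inside. Let $\Lambda_\gamma$ be the corresponding principal Dirichlet eigenvalue. Passing to convergent subsequences of starting points gives
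\[
 \limsup_hp_{\lfloor sh^2\rfloor}(h)\le C_\gamma e^{-s\Lambda_\gamma}.
\]
By \eqref{fekete} and $s\to\infty$, we obtain $\liminf h^2\lambda(h)\ge\Lambda_\gamma$.

Conversely, confine the walk to $(\gamma h,h)$, where marks below $\gamma h$ are harmless. Let $\Lambda'_\gamma$ be the principal Dirichlet eigenvalue on $(\gamma,1)$ with killing rate $c_1x^{-2}$. From every point of $[h/3,2h/3]$, the walk survives $\lfloor sh^2\rfloor$ steps and ends in that interval with probability at least $c_\gamma e^{-s\Lambda'_\gamma}$, for large $h$. Iteration and $s\to\infty$ give $\limsup h^2\lambda(h)\le\Lambda'_\gamma$.

As $\gamma\downarrow0$, both eigenvalues converge to
\[
 \Lambda=\inf\Bigl\{\int_0^1\Bigl(\frac{\sigma^2}2f'(x)^2+\frac{c_1}{x^2}f(x)^2\Bigr)dx:\ f\in H_0^1(0,1),\ \int_0^1f^2=1\Bigr\}.
\]
For $\Lambda_\gamma$, use the compact embedding of $H_0^1$ in $C[0,1]$ and lower semicontinuity. For $\Lambda'_\gamma$, use Hardy's inequality and the density of compactly supported functions. Put $\vartheta=(1/4+2c_1/\sigma^2)^{1/2}$. The function $\sqrt x\,J_\vartheta(jx)$ belongs to $H_0^1(0,1)$ and is positive on $(0,1)$. By Bessel's equation it is an eigenfunction with eigenvalue $\sigma^2j^2/2$. It is therefore the ground state, and $\Lambda=\sigma^2j^2/2$.
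\end{proof}

\end{document}
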